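# Exact Mean-Field Pressure and All-Order Solutions of the Two-Point Equation of Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakhot's mean-field theory of turbulence rests on a modelled pressure, an assumed critical dimension, and a solution for the transverse velocity difference alone. Here the pressure is taken from the Poisson equation throughout. For a Gaussian field with a power-law spectrum we find the conditional pressure-gradient difference in closed form. The imbalance of the two-point equations of all orders is then proportional to one explicit number, which has exactly one zero, at a dimension $2<d_c<3$. In every integer dimension $d\ge2$ we construct an isotropic incompressible field with exact Kolmogorov scaling, exactly Gaussian transverse differences and an energy flux of either sign. We prove that this field solves the two-point Navier–Stokes equations of every order in the inertial-range limit. More generally, in this limit these equations restrict a field only through Kolmogorov's third-order law.

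## 1. Introduction

A mean-field theory is useful when one knows which equations its reference state satisfies and how large the error is in the others. For turbulence, a natural reference state is suggested by the two-dimensional inverse cascade. There the transverse velocity differences are very nearly Gaussian and follow Kolmogorov scaling, although the energy flux is not zero [1].

Yakhot [2] built a theory of this state on the exact equation for the generating function of velocity differences (see also [3]). He postulated a low-order polynomial for the conditional pressure gradient and obtained a Gaussian transverse distribution. He also proposed the distance from a flux-reversing dimension as a small parameter. The longitudinal part of the equation was not solved, and no velocity field with the proposed statistics was shown to exist.

The pressure model was tested in [4]–[6]. Boffetta, Cencini and Davoudi [4] found agreement for the transverse statistics, but their fitted longitudinal closure failed for the higher odd moments. The more recent theories [7], [8] also model the pressure. Gotoh observed, as reported in [4], that the conditional pressure of a Gaussian field is quadratic. Wilczek and Meneveau [9] computed the corresponding coefficients for velocity gradients.

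A reversal of the flux near $d=2.05$, together with a curve of fluxless power laws, was found numerically in a closure by Fournier and Frisch [10] (see also [11]). L'vov, Pomyalov and Procaccia [12] argued that the statistics need not be Gaussian there. The generation of third moments from Gaussian data goes back to Proudman and Reid [13]. It was studied in general dimension in [14], where, to my recollection, a change of sign near $d=2.1$ also appears. No priority is claimed for that number. Skewed incompressible random fields were studied in [15], but they are intermittent by design.

The main result of this paper is that the state proposed in [2] exists and solves the two-point equations of all orders, longitudinal, transverse and mixed, with no closure. We also compute the mean-field pressure and the small parameter exactly. The results concern the two-point equations. We do not show that the Navier–Stokes dynamics selects these fields.

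Section 2 defines what is meant by a solution. The Gaussian pressure is computed in Section 3 and the critical dimension in Section 4. The field is constructed in Section 5, and the equations are solved in Section 6. Sections 5 and 6 use only the definition (6) from Sections 3 and 4.

## 2. Equation for the Generating Function

We consider

$$\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla p+\nu\nabla^2\mathbf v+\mathbf f,\qquad \nabla\cdot\mathbf v=0. \tag{1}$$

The force is Gaussian, solenoidal, isotropic and white in time. Its covariance $F(\mathbf r/l_f)$ is smooth and decays at infinity, and $F(0)=(2P/d)I$, where $P$ is the injected power. Isotropy always includes reflections.

A *smooth ensemble* is a smooth, homogeneous, isotropic, solenoidal random field which, with all its derivatives, has finite moments of every order. Its pressure is given by $-\nabla p=\mathbb Q(\mathbf v\cdot\nabla\mathbf v)$. Here $\mathbb Q$ is the Fourier multiplier $\mathbf k\mathbf k^T/k^2$, set to zero at $k=0$. It is a contraction in mean square on homogeneous fields.

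Write $\mathbf W=\Delta\mathbf v=\mathbf v(\mathbf r)-\mathbf v(0)=U\mathbf n+\mathbf V$, with $\mathbf n=\mathbf r/r$ and $\mathbf V\perp\mathbf n$. Let $S_{i,j}=\langle U^iV^j\rangle$, where $V$ is one component of $\mathbf V$. The function $Z=\langle e^{\boldsymbol\lambda\cdot\mathbf W}\rangle$ obeys [2], [3]

$$\partial_tZ+\partial_{\lambda_i}\partial_{r_i}Z=I_f+I_p+D,\qquad I_p=-\langle\boldsymbol\lambda\cdot\Delta\nabla p\;e^{\boldsymbol\lambda\cdot\mathbf W}\rangle, \tag{2}$$

where $I_f$ and $D$ are the forcing and viscous terms. Order by order, (2) gives the rate of change of the mean of each monomial $f=U^i|\mathbf V|^{2j}$:

$$R_f(r)=T_f+\langle\Delta(\nu\nabla^2\mathbf v-\nabla p)\cdot\nabla f\rangle+[F(0)-F(\mathbf r/l_f)]:\langle\nabla\nabla f\rangle. \tag{3}$$

Derivatives of $f$ are taken in $\mathbf W$. The advective term $T_f$ is a fixed linear combination of $\partial_rS$ and $S/r$, where $S$ runs over the moments of the next order. The steady hierarchy is the system $R_f=0$.

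We use two classical facts about smooth ensembles. The pressure drops out of (3) for quadratic $f$, and

$$3\langle U|\mathbf V|^2\rangle=(r\partial_r+d-2)\langle U^3\rangle. \tag{4}$$

**Inertial-range solutions.** Call a continuous solenoidal field *admissible* if its increments are homogeneous and isotropic, and each $L^q$ norm of $\mathbf W$ is finite, tends to zero with $r$, and is $o(r)$ as $r\to\infty$. It is an *inertial-range solution with flux $\varepsilon$* on $0<r<L\le\infty$ if there are smooth ensembles $\mathbf v_j$, viscosities $\nu_j\to0$ and forces of power $|\varepsilon|$ such that:

- (a) The joint laws of the increments of $\mathbf v_j$ converge to those of the field, and their moments converge locally uniformly.
- (b) If $\varepsilon\ge0$, then $l_f\to\infty$ and the mean dissipation tends to $\varepsilon$. If $\varepsilon<0$, then $l_f\to0$ and the mean dissipation tends to zero.
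- (c) Every $R_f$, computed with the pressure of $\mathbf v_j$, tends to zero as a distribution on $(0,L)$.

By (4) and Kolmogorov's usual argument, condition (c) for $f=|\mathbf W|^2$ implies

$$S_{3,0}=-\frac{12}{d(d+2)}\,\varepsilon r,\qquad 0<r<L. \tag{5}$$

## 3. Pressure Contributions

Let $0<z<2$, and put $m=d-1$ and $a=m+z$. Take the centred Gaussian field with

$$\langle W_iW_j\rangle=\Sigma_{ij}(\mathbf r)=r^z(a\delta_{ij}-zn_in_j)=\frac{(\delta_{ij}\nabla^2-\partial_i\partial_j)\,r^{z+2}}{z+2}. \tag{6}$$

To define its pressure, multiply the spectrum by $e^{-\eta^2k^2}-e^{-\Lambda^2k^2}$ and let $\eta\to0$, $\Lambda\to\infty$ at the end. With $H=z/2$ and $g=d/2$, put

$$\kappa=\frac{z}{2(1-z)(d+2z)},\qquad K=\frac{\Gamma(1+H)\,\Gamma(3-2H)\,\Gamma(g+1)\,\Gamma(g+1+H)}{\Gamma(2-H)\,\Gamma(g+2-H)\,\Gamma(g+2H)}. \tag{7}$$

Given $\mathbf W=\Sigma(\mathbf r)\boldsymbol\lambda$, the field is the sum of a centred part independent of $\mathbf W$ and the mean

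$$\bar{\mathbf v}(\mathbf y)=\tfrac12[\mathbf w(\mathbf y)-\mathbf w(\mathbf y-\mathbf r)],\qquad \mathbf w(\mathbf y)=\Sigma(\mathbf y)\boldsymbol\lambda .$$

The pressure is quadratic in the velocity. Hence $\langle\Delta\nabla p\,|\,\mathbf W\rangle$ equals a constant plus

$$\mathbf P(\boldsymbol\lambda)=\int[\mathbf N(\mathbf y-\mathbf r)-\mathbf N(\mathbf y)]\,\partial_i\bar v_j\,\partial_j\bar v_i\,d\mathbf y,\qquad \mathbf N(\mathbf y)=\frac{\mathbf y}{\omega|\mathbf y|^d}, \tag{8}$$

where $\omega$ is the area of the unit sphere. The constant is fixed by $\langle\Delta\nabla p\rangle=0$, and therefore $I_p=-Z\,\boldsymbol\lambda\cdot\mathbf P(\boldsymbol\lambda)$.

**Removal of the cutoffs.** Put $\rho=|\mathbf y|$. Gaussian smoothing preserves the bound $|\nabla\nabla\mathbf w|\le C\rho^{z-2}$, uniformly in the cutoffs. Since $\nabla\mathbf w$ is odd, integration along a half circle gives $|\nabla\mathbf w|\le C\rho^{z-1}$.

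The integrand of (8) is thus $O(\rho^{2z-4-d})$ at infinity. Near the origin, the term $\mathbf N\,\partial_iw_j\partial_jw_i$ is odd and integrates to zero over a ball. The other terms are $O(\rho^{z-d}+\rho^{1-d}+\rho^{2z-2})$. The same holds near $\mathbf r$.

By dominated convergence, (8) tends to the principal-value integral without cutoffs, which is analytic in $0<\operatorname{Re}z<2$. It is enough to evaluate it for $z<1/2$, where its terms converge separately at infinity. The symmetry $\mathbf y\to\mathbf r-\mathbf y$ then gives

$$\mathbf P=\tfrac12\nabla q(\mathbf r)+\mathbf X,\qquad -\nabla^2q=\partial_iw_j\partial_jw_i,\qquad \mathbf X=\int\mathbf N(\mathbf y)\,\partial_iw_j(\mathbf y)\,\partial_jw_i(\mathbf y-\mathbf r)\,d\mathbf y. \tag{9}$$

**The first term.** At a point with direction $\mathbf n$, write $\boldsymbol\lambda=s\mathbf n+\boldsymbol\mu$ with $\boldsymbol\mu\perp\mathbf n$. Then

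$$\partial_iw_j=z\rho^{z-1}M_{ij},\qquad M_{ij}=a\,n_i\lambda_j-\lambda_in_j-s\delta_{ij}+(2-z)s\,n_in_j,$$

and $M_{ij}M_{ji}=(dm+2a)s^2-2a\lambda^2$. Using $\nabla^2(\rho^{2z}s^2)=2\rho^{2z-2}[\lambda^2-(1-z)(d+2z)s^2]$, we find

$$q=\kappa\rho^{2z}[z(dm+2a)s^2+(m-2az)\lambda^2].$$

No harmonic term can be added to $\nabla q$, because it decays at infinity. Thus

$$\tfrac12\nabla q=\kappa z\,r^{2z-1}\big\{[m(1+zd)s^2+(m-2az)\mu^2]\,\mathbf n+(dm+2a)s\boldsymbol\mu\big\}. \tag{10}$$

**The second term.** In $X_k$, the factor $\partial_jw_i(\mathbf y-\mathbf r)$ is integrated against the kernel $(z/\omega)\rho^{z-d}n_kM_{ij}$. A kernel of this homogeneity contributes nothing if it is proportional to $\delta_{ij}$, is a derivative $\partial_i(\cdot)$, or is divergence-free in $j$.

This follows from $\nabla\cdot\mathbf w=0$ and integration by parts, after subtracting the constant $w_i(-\mathbf r)$ in the last case. The boundary terms are $O(\rho^z)$ at the origin and $O(\rho^{2z-1})$ at infinity, and they vanish at $\mathbf r$.

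Apply this to $\partial_i(\rho^{z-d}y_k)$, to $\partial_i(\rho^{z-d-2}y_jy_k\,\boldsymbol\lambda\cdot\mathbf y)$, and to the divergence-free tensor $\rho^{z-d}[(d-z)n_jn_l-(1-z)\delta_{jl}]$. We obtain the replacements

$$n_in_k\to\frac{\delta_{ik}}{d-z},\qquad s\,n_in_jn_k\to\frac{\lambda_in_jn_k+\delta_{ik}s\,n_j}{d+2-z},\qquad n_jn_l\to\frac{1-z}{d-z}\delta_{jl}.$$

Since $a(d+2-z)+(1-z)(2-z)=d(d+1)$, they give

$$n_kM_{ij}\to\frac{d\,[(d+1)\delta_{ik}\lambda_j-(1-z)\lambda_i\delta_{jk}]}{(d-z)(d+2-z)}. \tag{11}$$

What remains is a convolution of powers. For $\alpha,\beta>0$ and $\alpha+\beta<d$, the Riesz formula [16] reads

$$\rho^{\alpha-d}*\rho^{\beta-d}=\pi^{d/2}\frac{G(\alpha)G(\beta)}{G(\alpha+\beta)}\rho^{\alpha+\beta-d},\qquad G(\alpha)=\frac{\Gamma(\alpha/2)}{\Gamma((d-\alpha)/2)}.$$

After three differentiations it continues analytically to $\alpha+\beta<d+3$. Take $\alpha=z$ and $\beta=d+z+2$, and use the last form of (6):

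$$\int\rho^{z-d}\partial_jw_i(\mathbf y-\mathbf r)\,d\mathbf y=-2zJ\,r^{2z-1}M'_{ji},\qquad J=\frac{\pi^{g}\,\Gamma(H)\Gamma(-z)\Gamma(g+1+H)}{\Gamma(-H)\Gamma(g-H)\Gamma(g+1+z)}.$$

Here $M'$ is $M$ at the point $\mathbf r$, with $z$ replaced by $2z$ throughout. The recurrence for $\Gamma$ gives $2z^2dJ/[\omega(d-z)(d+2-z)]=\kappa K$. Contraction with (11) yields

$$\mathbf X=-\kappa K r^{2z-1}\big\{[m(d+z)s^2-((2-z)d+3z-2z^2)\mu^2]\,\mathbf n+d(m+2z)s\boldsymbol\mu\big\}. \tag{12}$$

Finally, $U=mr^zs$ and $\mathbf V=ar^z\boldsymbol\mu$. Adding (10) and (12) proves the following.

**Result 1.** *For $d\ge2$ and $0<z<2$, the Gaussian field (6) satisfies*

$$r\,\langle\Delta\nabla p\,|\,U,\mathbf V\rangle=\big[A(U^2-\langle U^2\rangle)+B(|\mathbf V|^2-\langle|\mathbf V|^2\rangle)\big]\mathbf n-h\,U\mathbf V, \tag{13}$$

*where*

$$A=\frac{\kappa}{m}\,[z(1+zd)-(d+z)K],\qquad h=\frac{\kappa}{ma}\,[d(m+2z)K-z(dm+2a)],$$

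$$B=\frac{\kappa}{a^2}\,[z(m-2az)+((2-z)d+3z-2z^2)K].$$

*The singularity at $z=1$ is removable.*

For Kolmogorov scaling, $z=2/3$, the values are:

| $d$ | $K$ | $A$ | $B$ | $h$ |
|---|---|---|---|---|
| 2 | 1.0324 | −0.359 | 0.333 | 0.227 |
| 3 | 1.0638 | −0.219 | 0.143 | 0.133 |

As a check, $z\to2$ in $d=3$ gives $A=-9/14$. This is the value $-\frac12-\frac17$ implied by the coefficient $-2/7$ of the Gaussian pressure Hessian [9].

**2d simulations.** In [4] the coefficient of $U^2/r$ was fitted to inverse-cascade data as $-0.39$, with an error of about 20%. Formula (13) gives $-0.359$ with no adjustable parameter.

Our $h$ differs from the value $4/3$ of [2]. The test of that value in [4] used the pressure conditioned on $V$ alone. That average vanishes for a Gaussian field, so it does not measure the coefficient in (13).

## 4. Critical Dimension and the Small Parameter

For the field (6), $Z=\exp(\frac12\boldsymbol\lambda\cdot\mathbf w)$ and

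$$\partial_{\lambda_i}\partial_{r_i}Z=\tfrac12Z\,\mathbf w\cdot\nabla(\boldsymbol\lambda\cdot\mathbf w)=\tfrac z2Z\,r^{2z-1}[m^2s^3+a(m-2)s\mu^2]. \tag{14}$$

Put $Y=\kappa(d+z)r^{2z-1}[ms^3+(d-3+2z)s\mu^2]$. By (12), $\boldsymbol\lambda\cdot\mathbf X=-KY$. By (10) and (14),

$$Z^{-1}\partial_{\lambda_i}\partial_{r_i}Z+\tfrac12\boldsymbol\lambda\cdot\nabla q=[1+(1-z)(d-2)]\,Y .$$

The entire imbalance of advection and pressure in (2) is therefore

$$I_p-\partial_{\lambda_i}\partial_{r_i}Z=\delta\cdot\frac{z(d+z)}{2(d+2z)}\,r^{2z-1}\,[ms^3+(d-3+2z)s\mu^2]\,Z, \tag{15}$$

$$\delta=2-d+\sigma,\qquad \sigma=\frac{K-1}{1-z}. \tag{16}$$

We use these formulas to define the problem for real $d\ge2$. By Carlson's theorem, their Taylor coefficients in $s,\mu$ have no other analytic continuation of polynomial growth to $\operatorname{Re}d\ge2$.

To locate the zeros of $\delta$, put

$$b=(1-z)(1-H),\qquad \alpha_n=(n+2)(n+2-H),\qquad \beta_n=(n+g+1)(n+g+1+H).$$

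Then $\alpha_n-b=(n+1+H)(n+3-2H)$ and $\beta_n-b=(n+g+2-H)(n+g+2H)$. Euler's product for $\Gamma$ gives

$$K=\prod_{n\ge0}\frac{1-b/\beta_n}{1-b/\alpha_n}=\prod_{n\ge0}[1+(1-z)c_n],\qquad c_n=(1-H)\frac{1-\alpha_n/\beta_n}{\alpha_n-b}.$$

For $g\ge1$ we have $\beta_n>\alpha_n$, and so $0<c_n<1/[(n+1)(n+3)]$. Since $|1-z|<1$,

$$0<\sigma=\sum_nc_n\prod_{j<n}[1+(1-z)c_j]<\prod_n\Big[1+\frac1{(n+1)(n+3)}\Big]-1=1 .$$

In particular $0<K<2$. Differentiating the product,

$$0<\frac{\partial\sigma}{\partial d}=\frac{(1-H)K}{2}\sum_n\frac{\partial_g\beta_n}{\beta_n(\beta_n-b)}<\sum_n\frac{2}{(n+g)(n+g+1)(n+g+2)}=\frac1{g(g+1)}\le\frac12 .$$

Hence $\delta(2)>0>\delta(3)$ and $-1<\partial\delta/\partial d<-\frac12$.

**Result 2.** *For each $0<z<2$ there is exactly one $d_c\ge2$ at which the Gaussian generating function, with its own pressure, solves the steady equation (2) with $I_f=D=0$ for all $\boldsymbol\lambda$. It lies in $(2,3)$. In any other dimension $d\ge2$ the imbalance is (15), with*

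$$\tfrac12<\frac{\delta}{d_c-d}<1 .$$

The right side of (15) is odd in $\boldsymbol\lambda$, so the rates of all even moments vanish in every dimension. For $z>1/2$, the rates of all moments $S_{2i+1,2j}$ of order at least three have the sign of $d_c-d$. Thus they reverse together, as [2] assumed for the steady moments.

For $z=2/3$ the critical dimension solves $d+1=3K$, which gives $d_c\approx2.110$. The small parameter is $\delta\approx0.097$ in two dimensions and $\delta\approx-0.809$ in three.

## 5. Gaussian Transverse Differences with a Nonzero Flux

A Gaussian field carries no flux. We now add a third cumulant that no transverse difference can detect. Perturbing a Gaussian density while keeping some of its marginals is a known device (see [17]). Here it has to work for all pairs of points at once, within the class of solenoidal fields.

A *probe* is a finite sum $\ell(\mathbf v)=\sum\boldsymbol\lambda_n\cdot\mathbf v(\mathbf x_n)$ with $\sum\boldsymbol\lambda_n=0$. In the field (6) with $z=2/3$, its variance is

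$$Q(\ell)=\text{const}\int|\hat\ell_\perp(\mathbf k)|^2k^{-d-2/3}\,d\mathbf k,$$

where $\hat\ell_\perp$ is the part of $\sum\boldsymbol\lambda_ne^{i\mathbf k\cdot\mathbf x_n}$ orthogonal to $\mathbf k$.

**One group of eddies.** Write $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$ and $[\phi]=\ell(\nabla^\perp\phi)$. Choose smooth bumps $\phi,\psi\ge0$ supported in small balls around $0$ and $\mathbf e_1$ respectively. Choose smooth, compactly supported solenoidal fields $\mathbf E_i$ equal to $\mathbf e_i$ on the first ball and to zero on the second.

Denote the $N=3d+2$ fields $\nabla^\perp\phi$, $\nabla^\perp\psi$, $\nabla^\perp(x_i\phi)$, $\nabla^\perp(x_i\psi)$, $\mathbf E_i$ by $\mathbf u_1,\dots,\mathbf u_N$. Define a cubic form in the variables $\tau_n=\ell(\mathbf u_n)$ by

$$\mathcal C(\tau)=\sum_i\ell(\mathbf E_i)\big([\phi][x_i\psi]-[x_i\phi][\psi]\big). \tag{17}$$

Take $\ell(\mathbf v)=\boldsymbol\lambda\cdot(\mathbf v(\mathbf x')-\mathbf v(\mathbf x))$. The parenthesis in (17) vanishes unless one of the two points lies in each ball. For any function $\phi$,

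$$\sum_i\lambda_i\,\boldsymbol\lambda\cdot\nabla^\perp(x_i\phi)=(\boldsymbol\lambda\cdot\mathbf x)\,\boldsymbol\lambda\cdot\nabla^\perp\phi. \tag{18}$$

Consequently

$$\mathcal C=\boldsymbol\lambda\cdot(\mathbf x'-\mathbf x)\,\big\{\boldsymbol\lambda\cdot\nabla^\perp\phi(\mathbf x)\;\boldsymbol\lambda\cdot\nabla^\perp\psi(\mathbf x')+(\mathbf x\leftrightarrow\mathbf x')\big\}. \tag{19}$$

This vanishes for every transverse difference.

Give the eddies random amplitudes $\xi\in\mathbb R^N$ with density

$$(2\pi)^{-N/2}e^{-|\xi|^2/2}\big[1+2^{N/2+3}\gamma\,\mathcal C(\xi)e^{-|\xi|^2/2}\big].$$

The correction is odd and bounded, so this is a probability density for small $|\gamma|$. Each monomial of $\mathcal C$ contains three distinct variables. Hence

$$\langle e^{\tau\cdot\xi}\rangle=e^{|\tau|^2/2}\big[1+\gamma\,\mathcal C(\tau)e^{-|\tau|^2/4}\big]. \tag{20}$$

**All positions and scales.** Take a Poisson process of points $(\mathbf y,\rho)\in\mathbb R^d\times(0,\infty)$ with intensity $\rho^{-d-1}d\mathbf y\,d\rho$, which is hyperbolic volume. Delete every point that has another within hyperbolic distance one (Matérn thinning). The remaining process is invariant under translations, rotations and dilations, and its intensity is reduced by a factor $p_0>0$.

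Attach to each remaining point $\alpha$ an independent uniform matrix $O\in O(d)$ and the eddies

$$\mathbf u_{\alpha,n}(\mathbf x)=\theta\rho^{1/3}\,O\,\mathbf u_n\big(O^T(\mathbf x-\mathbf y)/\rho\big),\qquad \tau_{\alpha,n}=\ell(\mathbf u_{\alpha,n}).$$

We claim that, for every configuration and every probe,

$$\sum_\alpha|\tau_\alpha|^2\le C\theta^2Q(\ell). \tag{21}$$

Regard $\tau$ as a function of $(\mathbf y,\rho,O)$. Plancherel's theorem in $\mathbf y$ and the rapid decay of the transverse vectors $\hat{\mathbf u}_n$ give

$$\int|\tau|^2\rho^{-d-1}\,d\mathbf y\,d\rho\,dO\le C\theta^2Q(\ell).$$

The operators $\rho\partial_{\mathbf y}$, $\rho\partial_\rho$ and the rotation generators only replace $\mathbf u_n$ by other smooth, compactly supported solenoidal fields. The same bound therefore holds for all derivatives of $\tau$ formed with them. The hyperbolic balls of radius $1/2$ around the points are disjoint, and Sobolev's inequality on each ball times $O(d)$ proves (21).

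Fix $\theta>0$ with $C\theta^2\le1$. Given the configuration, let $\mathbf g$ be the centred Gaussian field with $\mathbf g(0)=0$ and variance $Q(\ell)-\sum_\alpha|\tau_\alpha|^2$, which is nonnegative by (21). With independent copies $\xi_\alpha$ of $\xi$, set

$$\mathbf v(\mathbf x)=\mathbf g(\mathbf x)+\sum_{\alpha,n}\xi_{\alpha,n}\,[\mathbf u_{\alpha,n}(\mathbf x)-\mathbf u_{\alpha,n}(0)].$$

The sum converges in mean square, and (20) gives

$$\langle e^{\ell(\mathbf v)}\rangle=e^{Q(\ell)/2}\Big\langle\prod_\alpha\big[1+\gamma\,\mathcal C(\tau_\alpha)e^{-|\tau_\alpha|^2/4}\big]\Big\rangle. \tag{22}$$

By (21) the product is at most $e^{CQ(\ell)}$. All moments are therefore finite, and $\mathbf v$ has a continuous version by Kolmogorov's criterion. Its covariance is (6), so it is solenoidal. Formula (22) shows that its increments are homogeneous, isotropic and self-similar with exponent $1/3$. For a transverse difference, every factor of the product equals one by (19). Thus $\mathbf V$ is exactly Gaussian.

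**The flux.** For the longitudinal probe, (22) gives $S_{3,0}=6\gamma\langle\sum_\alpha\mathcal C(\tau_\alpha)\rangle$. Integrate (19) over positions, scales and orientations. With $\mathbf x'-\mathbf x=R\,\mathbf n$,

$$S_{3,0}=\frac{12\gamma p_0\theta^3}{\omega}\,r\iint R^{-d}\;\mathbf n\cdot\nabla^\perp\phi(\mathbf x)\;\mathbf n\cdot\nabla^\perp\psi(\mathbf x')\,d\mathbf x\,d\mathbf x'.$$

The tensor $R^{-d}(\delta_{ij}-d\,n_in_j)$ is a gradient, so $n_in_j$ may be replaced by $\delta_{ij}/d$. Two integrations by parts turn the double integral into

$$-\iint R^{-d-2}\,[(d+2)(n_1^2+n_2^2)-2]\;\phi(\mathbf x)\psi(\mathbf x')\,d\mathbf x\,d\mathbf x'.$$

This is strictly negative, because $\mathbf n$ is close to $\mathbf e_1$. The skewness is therefore a nonzero multiple of $\gamma$, and $\gamma$ may have either sign.

**d = 2.** In the plane more is true. Take a bump $\chi$ equal to one near the first ball and to zero near the second. Use the nine eddies $\nabla^\perp(x_i\phi)$, $\nabla^\perp(x_i\psi)$, $\nabla^\perp(x_i\chi)$, where $i=0,1,2$ and $x_0=1$. Let $\mathcal C$ be the determinant with columns $[x_i\phi]$, $[x_i\psi]$, $[x_i\chi]$.

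With $\mathbf E_1=\nabla^\perp(x_2\chi)$ and $\mathbf E_2=-\nabla^\perp(x_1\chi)$, this determinant differs from (17) by

$$[\chi]\big([x_1\phi][x_2\psi]-[x_2\phi][x_1\psi]\big).$$

This vanishes on two-point probes, so the preceding argument is unchanged. If a probe samples the normal velocity at any number of points of one line, (18) makes the three rows linearly dependent, and $\mathcal C=0$.

**Result 3.** *For every integer $d\ge2$ there is $s_d>0$ with the following property. Each skewness $S_{3,0}/S_{2,0}^{3/2}$ in $[-s_d,s_d]$ is attained by an admissible field that is exactly self-similar with exponent $1/3$ and has exactly Gaussian transverse differences at every separation. For $d=2$ the field can be chosen so that the transverse velocity along every line is a fractional Brownian motion.*

Multiplying the field by a constant gives (5) with any prescribed $\varepsilon$.

## 6. Solution of the Equations of All Orders

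Let $\mathbf v$ be any admissible field obeying (5). We show that it is an inertial-range solution.

The mechanism is the following. Eddies of size $\eta$ and velocity $\eta^{1/3}$ disappear from the velocity statistics as $\eta\to0$, but their pressure–strain correlation stays finite. By modulating it we can balance the higher equations. The use of modulated fast oscillations is borrowed from convex integration [18], where they control a quadratic quantity, the Reynolds stress.

**Low orders.** We have $R_U=0$ identically. Applying (4) to the field plus a multiple of its time derivative gives $3R_{U|\mathbf V|^2}=(r\partial_r+d-2)R_{U^3}$. The force does not contribute at this order.

We shall make the sum of the viscous and forcing terms in (3) approach

$$-\frac{2\varepsilon}{d}\langle\nabla^2f\rangle. \tag{23}$$

By (4) and (5), $\partial_{r_k}\langle W_iW_jW_k\rangle\to-(4\varepsilon/d)\delta_{ij}$ as a distribution. Together with (23), this gives $R_f\to0$ for quadratic $f$.

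It remains to treat $U^3$ and the monomials of degree at least four. Fix a finite set $\mathcal F$ of these and a compact interval $\mathcal J\subset(0,L)$.

**Smoothing.** Let $\varphi_\epsilon$ be a smooth, radial, compactly supported mollifier. Let $\mathbf G$ be an independent Gaussian smooth ensemble whose spectrum is positive for $k\ne0$. Then

$$\mathbf b=(\varphi_\epsilon-\varphi_{1/\epsilon})*\mathbf v+\epsilon\mathbf G$$

is a smooth ensemble. By admissibility, its increments tend to those of $\mathbf v$ in every $L^q$ as $\epsilon\to0$.

Fix $\epsilon$. Let $R_f^0$ be (3) for $\mathbf b$, with the viscous and forcing terms replaced by (23). It is continuous on $\mathcal J$.

**Choice of the pressure–strain.** Consider symmetric traceless matrices $\Pi$, depending on $\mathbf b$, whose translates $\Pi(\mathbf x)$ form a smooth field with all moments of all derivatives finite. Define

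$$(\mathcal L\Pi)_f(r)=2\oint\big\langle\Pi(0):\nabla\nabla f(\mathbf n,\Delta\mathbf b)\big\rangle, \tag{24}$$

where $\oint$ is the average over directions $\mathbf n$. We claim that the range of $\mathcal L$ is dense in $C(\mathcal J)^{\mathcal F}$.

By the Hahn–Banach theorem it suffices to show that measures $\pi_f$ on $\mathcal J$ which annihilate the range must vanish. With $^\circ$ denoting the traceless part, put

$$\Theta[\mathbf b]=\sum_f\int d\pi_f(r)\oint(\nabla\nabla f)^\circ(\mathbf n,\Delta\mathbf b).$$

The choice $\Pi=\Theta$ is allowed, so $\Theta[\mathbf b]=0$ almost surely. Because of $\mathbf G$, the restriction of $\mathbf b$ to a ball comes uniformly close to any smooth solenoidal field with positive probability. Hence $\Theta[\mathbf u]=0$ for every smooth solenoidal $\mathbf u$. Scaling $\mathbf u$ shows that this holds for each degree separately.

For $f=U^3$, take $\mathbf u=\nabla^\perp(\zeta(r)x_1x_2)$ with $\zeta\in C_c^\infty(0,\infty)$. Then $\mathbf n\cdot\mathbf u=r\zeta\,(n_1^2-n_2^2)$. The equation $\Theta_{11}=\Theta_{22}$ gives $\int r\zeta\,d\pi_f=0$ for all $\zeta$, so $\pi_f=0$.

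For a degree $n\ge4$, write $d\pi_f=\zeta_f\,d\pi$ with $\pi=\sum|\pi_f|$, and set $\Phi=\sum_{\deg f=n}\zeta_f(r)f$. Take $\mathbf u=\mathbf u'+t\mathbf u''$, where:

- $\mathbf u'$ is supported near the origin and equals $-\mathbf W$ there, so that $\Delta\mathbf u'=\mathbf W$ for $r\in\mathcal J$;
- $\mathbf u''=\chi(\mathbf x)\,\mathbf e\cos(\mathbf k\cdot\mathbf x)+O(1/k)$ is a solenoidal wave packet, with $\mathbf e\perp\mathbf k$ and $\chi=0$ near the origin.

The Fourier transform of a continuous density on a sphere tends to zero at infinity. So, as $k\to\infty$, the coefficient of $t^2$ gives

$$\int d\pi\oint\chi^2\,(\mathbf e\cdot\nabla)^2(\nabla\nabla\Phi)^\circ(\mathbf r,\mathbf W)=0 .$$

Here $\chi$, $\mathbf e$ and $\mathbf W$ are arbitrary. Thus $(\nabla\nabla\Phi)^\circ$ is affine in $\mathbf W$ for almost every $\mathbf r$. It is also homogeneous of degree $n-2\ge2$, so it vanishes.

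Now $\partial_i\partial_j\Phi=c\,\delta_{ij}$ implies $\partial_jc=\partial_i(\partial_i\partial_j\Phi)=0$ for any fixed $i\ne j$. So $\Phi$ is at most quadratic, and hence zero. All $\zeta_f$ vanish, which proves the claim.

We may therefore choose $\Pi$ so that $R^0_f+(\mathcal L\Pi)_f$ is as small as we wish, uniformly on $\mathcal J$, for all $f\in\mathcal F$.

**Small-scale eddies.** Consider the periodic flow

$$\mathbf c=\nabla^\perp\Psi,\qquad \Psi(\alpha,\mathbf y)=\sin y_2-\sin y_1-\alpha\cos(y_1+y_2).$$

Its pressure is

$$p_c=\sin y_1\sin y_2+\alpha(\sin y_2-\sin y_1)+\tfrac\alpha5[\sin(y_1+2y_2)-\sin(2y_1+y_2)].$$

The cell average of the symmetric part of $-\nabla p_c\otimes\mathbf c$ is $\alpha\Pi_0$, where $\Pi_0=\frac14\operatorname{diag}(-1,1,0,\dots,0)$.

Finitely many rotated copies $\Pi_l$ of $\Pi_0$ form a basis of the symmetric traceless matrices. Expand $\Pi(\mathbf x)=\sum_l\alpha_l(\mathbf x)\Pi_l$. In the coordinate frame belonging to $\Pi_l$, form the solenoidal field

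$$\eta^{4/3}\,\nabla^\perp\Psi\big(\alpha_l(\mathbf x),\ \mathbf x/\eta+\boldsymbol\vartheta_l\big),$$

where the phases $\boldsymbol\vartheta_l$ are uniform and independent of each other and of $\mathbf b$. Let $\mathbf v'$ be the sum over $l$. It is jointly homogeneous with $\mathbf b$. Moreover $\mathbf v'=\eta^{1/3}\mathbf c_*+O(\eta^{4/3})$, where $\mathbf c_*$ is the sum of the rotated cell flows.

We now find the change of the pressure force. The fields $\mathbf b\cdot\nabla\mathbf v'$ and $\mathbf v'\cdot\nabla\mathbf b$ have the same divergence. The cross terms therefore contribute $2\mathbb Q(\mathbf v'\cdot\nabla\mathbf b)$, which is $O(\eta^{1/3})$ in mean square.

Up to $O(\eta^{2/3})$, the field $\mathbf v'\cdot\nabla\mathbf v'$ is $\eta^{-1/3}$ times a finite sum of waves $e^{i\mathbf q\cdot\mathbf x/\eta}$ with smooth homogeneous amplitudes. There is no term with $\mathbf q=0$, because this sum is a divergence in the fast variable. Since $|\mathbb Q(\mathbf q/\eta+\mathbf k)-\mathbb Q(\mathbf q)|\le C\eta k$, we obtain in mean square

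$$\nabla p[\mathbf b+\mathbf v']=\nabla p[\mathbf b]+\eta^{-1/3}\nabla_yp_*+O(\eta^{1/3}), \tag{25}$$

where $p_*$ is the pressure of $\mathbf c_*$ with the $\alpha_l$ frozen.

Insert (25) into the pressure term of (3), and expand $\nabla f(\Delta\mathbf b+\Delta\mathbf v')$ in $\Delta\mathbf v'$. The term of order $\eta^{-1/3}$ vanishes on averaging over the phases. Up to $O(\eta^{1/3})$, the change is

$$-\big\langle\Delta\nabla_yp_*\otimes\Delta\mathbf c_*:\nabla\nabla f(\Delta\mathbf b)\big\rangle .$$

The products taken at the same point give $\Pi(0)+\Pi(\mathbf r)$ after phase averaging. Indeed, a triple product involving more than one cell contains some cell exactly once, and so averages to zero. The products taken at different points carry factors $e^{i\mathbf q\cdot\mathbf r/\eta}$ with $\mathbf q\neq0$. Their averages over $\mathbf n$ tend to zero uniformly on $\mathcal J$.

Now rotate $\mathbf b+\mathbf v'$ by an independent uniform element of $O(d)$. This produces a smooth ensemble and performs the average over $\mathbf n$. By homogeneity and the identity $f(-\mathbf n,-\mathbf W)=f(\mathbf n,\mathbf W)$, the terms $\Pi(0)$ and $\Pi(\mathbf r)$ contribute equally.

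So, as $\eta\to0$, the change in the pressure term tends to $(\mathcal L\Pi)_f$ uniformly on $\mathcal J$. The structure functions change only by $O(\eta^{1/3})$.

**Viscosity and forcing.** If $\varepsilon<0$, let $\nu\to0$ and $l_f\to0$ with this ensemble fixed. The viscous term and the dissipation vanish, and the forcing term tends to (23).

If $\varepsilon\ge0$, let $l_f\to\infty$, which removes the forcing term. Add the independent wave

$$\mathbf v''=\sqrt{2\varepsilon\nu}\;\mathbf e\cos(\mathbf k\cdot\mathbf x/\nu+\vartheta),$$

with a uniform orthonormal pair $(\mathbf e,\mathbf k)$ and a uniform phase. Its mean dissipation is $\varepsilon$. It has no pressure of its own, so it changes $\nabla p$ by $O(\nu^{1/2})$ through the cross terms, as above. Since $\nu\nabla^2\mathbf v''=-\mathbf v''/\nu$, the viscous term is

$$-\nu^{-1}\langle\Delta\mathbf v''\otimes\Delta\mathbf v''\rangle:\langle\nabla\nabla f\rangle+O(\nu^{1/2}).$$

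This tends to (23) uniformly on $\mathcal J$ as $\nu\to0$.

**The limit.** Let $\mathcal F_j$ and $\mathcal J_j$ increase so as to exhaust the monomials in question and the interval $(0,L)$. Take $\epsilon_j\to0$. For each $j$ choose $\Pi$, then $\eta$, then $\nu$ and $l_f$, so that:

- the added fields have $L^j$ norm below $1/j$;
- for quadratic $f$, the viscous and forcing terms together are within $1/j$ of (23) on $\mathcal J_j$;
- for $f\in\mathcal F_j$, we have $R_f=e_0+\partial_re_1$ with $|e_0|,|e_1|<1/j$ on $\mathcal J_j$.

The term $\partial_re_1$ comes from the change of $T_f$. Conditions (a)–(c) follow.

**Result 4.** *In any integer dimension $d\ge2$, an admissible field is an inertial-range solution with flux $\varepsilon$ if and only if it obeys (5). In particular, the fields of Result 3 solve the two-point equations of all orders with their own pressure, while having Gaussian transverse differences, Kolmogorov scaling and a flux of either sign.*

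## 7. Conclusions

Gaussian transverse statistics with a finite flux, as proposed in [2], are compatible with incompressibility, isotropy, positivity of the probability and every two-point equation. The mean-field pressure is (13), and its longitudinal coefficient agrees with the published two-dimensional fit. The Gaussian field misses the two-point equations by the explicit amount (15). Its coefficient $\delta$ is about eight times smaller in magnitude in two dimensions than in three.

Result 4 holds in three dimensions as well. Anomalous scaling therefore cannot be deduced from the two-point inertial-range equations alone, even with the exact pressure and viscous terms. The exponents obtained in [2], [7] depend on the closures adopted there. No alternative exponents are derived here.

The results have three limitations. First, $d_c$ is the dimension at which the Gaussian two-point equations balance. We have not shown that a steady turbulent flux reverses there, or that the three-point equations balance, so there is no conflict with [12]. Second, the constant $s_d$ has not been estimated, and we do not claim that it reaches the measured skewness. Third, the pressure–strain of Section 6 is carried by scales below the inertial range, and we have no bound on it that is uniform along the sequence. Such a bound, or the equations for three or more points, could restrict the statistics further.
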